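\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\nn}{\nonumber}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\allowdisplaybreaks

\begin{document}
\title{Thermal photons of definite helicity and arbitrary energy from chirally imbalanced QGP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Compton and annihilation contributions to the thermal photon rate of a quark gluon plasma for each photon helicity, with full quantum statistics and at arbitrary values of $E/T$, $\mu/T$ and $\mu_5/T$. The result is a single integral over dilogarithms, in which the cut-off between hard and soft momenta cancels analytically. It replaces the numerical fit in use at zero density. The recently found high energy formula at finite density is the first term of its expansion in $T/E$, and we give all further terms. For a degenerate plasma we obtain the complete leading order rate, including collinear emission, in closed form. Chiral imbalance is shown to enhance the $2\to2$ rate at high energy. In the degenerate plasma, however, the rate decreases with $|\mu_5|$ once $|\mu_5|$ exceeds the photon energy, and the circular polarization is then independent of the coupling.
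\end{abstract}

\maketitle

\section{Introduction}
\label{Sec_intro}

Topological transitions in hot QCD change the axial charge of the quarks through the anomaly~\cite{McLerran}. A region of quark gluon plasma (QGP) can therefore hold unequal numbers of right- and left-handed quarks, a state described by a chiral chemical potential $\mu_5$~\cite{FKW}. Photons leave the plasma without rescattering and record this imbalance in two ways. Their total rate depends on $\mu_5$, and the two helicities are emitted at different rates~\cite{MY1}.

At leading order in the strong coupling $g$, photons come from the $2\to2$ Compton and annihilation processes and from collinear bremsstrahlung and annihilation. At zero density the $2\to2$ rate was found in closed form for photon energies $E\gg T$ in Refs.~\cite{KLS,Baier}; see Ref.~\cite{Sumit} for a recent derivation with full statistics. Arnold, Moore and Yaffe (AMY) completed the leading order calculation~\cite{AMY1,AMY2}. They integrated the $2\to2$ part numerically for general $E/T$ and provided a fit, which also enters the next-to-leading order rate~\cite{NLO}. At finite quark chemical potential $\mu$ the $2\to2$ part was computed numerically in Refs.~\cite{Traxler,Baryonrich} and the collinear part in Ref.~\cite{Gervais}. Mamo and Yee~\cite{MY2} wrote the difference between the two helicities as multiple integrals, extracted its leading logarithms, and evaluated it numerically to first order in $\mu_5$.

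The total $2\to2$ rate at finite $\mu_5$ was studied by Duari, Chaudhuri, Roy and Sarkar~\cite{Duari}. They added the soft part of Ref.~\cite{Chaudhuri} to a four-dimensional integral for the hard part, and found numerically that the sum is independent of the separation scale $k_c$ and grows with $\mu_5$. Their analytic treatment did not achieve the cancellation of $k_c$. The same authors have since obtained this cancellation, and a closed formula, at finite $\mu$~\cite{Duari2}. That formula is summed over helicities, is restricted to $E\gg T$, and treats the incoming partons in the Boltzmann approximation. To our knowledge no analytic result is available for general $E/T$, even at zero density.

In this work we remove these three restrictions. For a photon of fixed helicity, the three $2\to2$ processes are parts of one integral over signed energies. If the exchanged three-momentum is integrated first, the remaining kernel is piecewise linear in the gluon energy, and that integral can be done as well. This leads to our main result, Eq.~\eqref{Eq_main}, with the integrand given in Eq.~\eqref{Eq_J}. From it we derive the high energy expansion to all orders, Eq.~\eqref{Eq_large}, and the complete leading order rate of a degenerate plasma, Eq.~\eqref{Eq_deg}. The phase space variables and the rearrangement of the distribution functions are taken from Refs.~\cite{AMY2,Besak}, where the last two or more integrations are numerical. Integration over the invariants at fixed parton energies has also been used for jet transport coefficients~\cite{Duddy}.

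The paper is arranged as follows. Sec.~\ref{Sec_setup} contains the soft and hard contributions, and Sec.~\ref{Sec_cutoff} the proof that the cut-off cancels. In Sec.~\ref{Sec_total} we add the collinear processes and discuss the dependence on $\mu_5$. A summary follows in Sec.~\ref{Sec_summary}, and the longer calculations are collected in three appendices.

\section{Setup}
\label{Sec_setup}

We consider $N_f$ massless flavours with charges $e_q$. As in Ref.~\cite{Duari}, $\mu_L=\mu+\mu_5$ and $\mu_R=\mu-\mu_5$ are treated as constants, so that $\mu_5>0$ means an excess of left-handed quarks. The thermal masses are assumed small compared with both $T$ and $E$. We define $x=E/T$ and $\nu_{L,R}=\mu_{L,R}/T$, and measure all momenta in units of $T$.

At leading order the two chiralities radiate independently. Let $\mI(x,\nu)$ describe the emission of helicity $+1$ by a right-handed field with chemical potential $\nu$. Parity reverses the photon helicity and the chirality of the field, while $CP$ reverses the photon helicity and $\nu$. The rate for helicity $h=\pm1$ therefore has the form
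\begin{equation}
2E\frac{dR_h}{d^3p}=\mN\,T^2\,n_B(x)\left[\mI(x,h\nu_R)+\mI(x,-h\nu_L)\right],
\qquad
\mN=\frac{\alpha\alpha_S N_cC_F}{4\pi^4}\sum_q e_q^2 .
\label{Eq_rate}
\end{equation}
For $u$ and $d$ quarks $\mN=5\alpha\alpha_S/9\pi^4$. We write $\mI=I+I^{\rm coll}$, where $I=I^{\rm soft}+I^{\rm hard}$ is the $2\to2$ part. Its two terms are separated by a cut at $|t|=\kappa^2$ on the virtuality of the exchanged quark, with $\kappa=k_c/T$.

The distribution functions are used for both signs of their argument,
\begin{equation}
n(z)=\frac{1}{e^{z-\nu}+1},\qquad n_B(z)=\frac1{e^z-1},\qquad n(-z)=1-\bar n(z),\qquad n_B(-z)=-1-n_B(z).
\end{equation}
Here and below a bar denotes the replacement $\nu\to-\nu$. We also need
\begin{equation}
D(z)=\int_0^\infty dj\,j\,n(z+j)=-\Li_2(-e^{\nu-z}),\qquad
B(z)=\int_0^\infty dj\,j\,n_B(z+j)=\Li_2(e^{-z})\quad(z\ge0).
\label{Eq_DB}
\end{equation}
These obey $D''=n$, $B''=n_B$, $B(0)=\zeta_2\equiv\pi^2/6$ and
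\begin{equation}
D(z)+\bar D(-z)=\zeta_2+\tfrac12(z-\nu)^2 .
\label{Eq_inv}
\end{equation}
Finally, we define
\begin{equation}
\Delta(\omega)=n(\omega)-n(x+\omega),\qquad
Z=2\zeta_2+D(0)+\bar D(0)=\frac{\pi^2+\nu^2}{2},\qquad
m^2=\frac{g^2C_F}{2\pi^2}\,Z .
\label{Eq_defs}
\end{equation}
The last quantity is the squared asymptotic mass of the quark. It equals $2M_{L,R}^2/T^2$ in the notation of Ref.~\cite{Duari}.

\subsection{Soft quark exchange}

The soft part is known~\cite{MY2,Chaudhuri}, and we recall it with its exact statistical factor. A hard quark moving along the photon direction turns into the photon by giving up a soft fermion of momentum $Q=(\omega,\bm q)$. The hard quark has spin projection $+\frac12$, so angular momentum conservation allows only $h=+1$. Its mass shell condition sets $q_z=\omega$, and hence $-t=q_\perp^2$. The one-loop photon self-energy then gives
\begin{equation}
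\mN\,n_B(x)\,I^{\rm soft}=\frac{e^2N_c\sum_qe_q^2}{(2\pi)^3}\;n(x)[1-n(0)]
\int_{q_\perp<\kappa}\frac{d^2q_\perp}{(2\pi)^2}\int\frac{d\omega}{2\pi}\,
{\rm tr}\left[\slashed v\,\rho(Q)\right]_{q_z=\omega}.
\end{equation}
Here $v=(1,0,0,1)$, $\rho$ is the hard thermal loop spectral function, and the trace is over one chirality. The chemical potential enters $\rho$ only through $m$~\cite{Plasmino}. By the sum rule of Refs.~\cite{Besak,NLO}, the $\omega$ integral equals $m^2/(q_\perp^2+m^2)$. Using $n(x)[1-n(0)]=n_B(x)\Delta(0)$ we obtain, for $m\ll\kappa\ll\min(1,x)$,
\begin{equation}
I^{\rm soft}=\Delta(0)\,Z\,\ln\frac{\kappa^2}{m^2}.
\label{Eq_soft}
\end{equation}
Summed over helicities and chiralities, this reduces for $x\gg1+|\nu|$ to Eq.~(2) of Ref.~\cite{Duari}.

\subsection{Hard scattering}

Consider $q(P_1)\,g(P_2)\to q(P_3)\,\gamma(P)$, with $Q=P_1-P=P_3-P_2=(\omega,\bm q)$, $t=Q^2$ and $s=2P\cdot P_3$. The energies of $P_1$, $P_2$ and $P_3$ are
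\begin{equation}
y=x+\omega,\qquad l,\qquad y'=l+\omega .
\end{equation}
We allow them to be negative, in which case the particle is crossed. Then $y,l,y'>0$ is Compton scattering on a quark, $y>0$ with $l,y'<0$ is annihilation, and $l>0$ with $y,y'<0$ is Compton scattering on an antiquark.

For a right-handed quark line and $h=+1$, only one gluon helicity contributes. The standard helicity amplitudes~\cite{Dixon} give, in all three channels,
\begin{equation}
\sum|\mM_+|^2=4e^2g^2N_cC_F\sum_qe_q^2\;\left|\frac st\right| ,
\qquad\text{with}\qquad \left|\frac st\right|=-{\rm sgn}(l)\,\frac st .
\label{Eq_amp}
\end{equation}
For $h=-1$ the ratio is inverted. The sum of the two helicities is the squared amplitude used in Ref.~\cite{Duari}. Their difference agrees with Eq.~(3.45) of Ref.~\cite{MY2}, since $(\bm p_\perp/t-\bm p'_\perp/u)^2=(t+u)/tu$ in the notation of that paper.

The statistical weight is ${\rm sgn}(l)\,n(y)\,n_B(l)[1-n(y')]$ in every channel, so the two signs cancel. The weight factorizes according to
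\begin{equation}
n(y)\,n_B(l)\,[1-n(y')]=n_B(x)\,\Delta(\omega)\,S(l),\qquad S(l)=n_B(l)+n(l+\omega).
\label{Eq_stat}
\end{equation}
This follows from $n_B(l)[1-n(y')]=[1-n(\omega)]S(l)$ and $n(y)[1-n(\omega)]=n_B(x)\Delta(\omega)$. After the angular integrations (Appendix~\ref{App_A}) the sum of the three processes is
\begin{equation}
I^{\rm hard}=\frac1x\int_{-\infty}^\infty d\omega\,\Delta(\omega)\int dl\,S(l)\int dq\;\frac{ab+q^2}{4q^2}\;\Theta(|t|-\kappa^2),
\qquad a=2x+\omega,\quad b=2l+\omega .
\label{Eq_hard}
\end{equation}
With $w=|\omega|$, the range of $q=|\bm q|$ is $w<q<\min(a,|b|)$ for $y>0$, and $\max(|a|,|b|)<q<w$ for $y<0$.

For $\omega\ne0$ the two inner integrals converge without the cut-off. We denote their value at $\kappa=0$ by $J(\omega)$. It is shown in Appendix~\ref{App_A} that
\begin{equation}
J(\omega)=-B(x)-D(y)+\frac1w\times
\begin{cases}
x\,[B(w)+\bar D(0)]+y\,[\zeta_2+D(w)], & \omega>0,\\[2pt]
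x\,[B(w)+D(0)]+y\,[\zeta_2+\bar D(w)], & -x<\omega<0,\\[2pt]
x\,[B(w)+D(0)]-y\,[\zeta_2+D(-w)], & \omega<-x .
\end{cases}
\label{Eq_J}
\end{equation}
No approximation in $x$ or $\nu$ has been made. The function $J$ is continuous at $\omega=-x$, where it vanishes, and it behaves as $xZ/w+O(\ln w)$ on both sides of $\omega=0$.

\section{Cancellation of the cut-off for each helicity}
\label{Sec_cutoff}

We now take $\kappa\to0$ in Eq.~\eqref{Eq_hard}. Fix $0<\delta<\min(1,x/2)$. For $w>\delta$ the integrand is non-negative, so the cut can be removed by monotone convergence. This region gives $x^{-1}\int_{w>\delta}d\omega\,\Delta J$.

For $w<\delta$ we integrate over $l$ first. Let $q_\pm=(q\pm\omega)/2$. The condition $|b|>q$ has the two branches $l=q_-+j$ and $l=-q_+-j$, with $j>0$. The $l$ integral is thus
\begin{align}
Y(\omega,q)=\frac1{4q^2}\int_0^\infty dj\,\Big\{&[a(2j+q)+q^2]\,[n_B(q_-+j)+n(q_++j)]\nn\\
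+\,&[a(2j+q)-q^2]\,[n_B(q_++j)+\bar n(q_-+j)]\Big\}.
\end{align}
The terms proportional to $j$ give $a[B(q_+)+B(q_-)+D(q_+)+\bar D(q_-)]/2q^2$. The others are logarithms multiplied by $O(1/q)$. Since $B(z)=\zeta_2+O(z\ln z)$, we find for $q\to0$
\begin{equation}
Y=\frac{xZ}{q^2}+O\!\left(\frac{1+|\ln q_+|+|\ln q_-|}{q}\right).
\end{equation}
As $d\omega\,dq=2\,dq_+dq_-$, the function
\begin{equation}
\Delta(\omega)\,Y(\omega,q)\,\Theta(a-q)-\Delta(0)\,\frac{xZ}{q^2}
\end{equation}
is absolutely integrable over the strip $w<\delta$, $q>w$. The cut can be removed from it by dominated convergence, and its integral over $q$ is $\Delta J-\Delta(0)xZ/w$. In the subtracted term the cut $q^2>\omega^2+\kappa^2$ gives
\begin{equation}
\int_{-\delta}^{\delta}\frac{d\omega}{\sqrt{\omega^2+\kappa^2}}=\ln\frac{4\delta^2}{\kappa^2}+o(1).
\end{equation}
The sum of these pieces is independent of $\delta$ and can be written as
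\begin{equation}
I^{\rm hard}=\Delta(0)Z\ln\frac4{\kappa^2}+\int_{-\infty}^\infty d\omega\left[\frac{\Delta(\omega)J(\omega)}{x}-\Delta(0)Z\,\frac{\Theta(1-|\omega|)}{|\omega|}\right]+o(1).
\label{Eq_hard2}
\end{equation}
In Ref.~\cite{Duari} both spacelike invariants of each process are cut. The extra region removed in that way has $|s/t|\le2$, and its thermally weighted phase space vanishes with $\kappa$. The limit is therefore the same.

The logarithm of $\kappa$ in Eq.~\eqref{Eq_hard2} cancels that of Eq.~\eqref{Eq_soft} for all $x$ and $\nu$, and hence for each helicity and chirality separately. The leading order $2\to2$ rate is given by Eq.~\eqref{Eq_rate} with
\begin{equation}
\boxed{\;I(x,\nu)=\Delta(0)\,Z\,\ln\frac4{m^2}+\int_{-\infty}^\infty d\omega\left[\frac{\Delta(\omega)J(\omega)}{x}-\Delta(0)\,Z\,\frac{\Theta(1-|\omega|)}{|\omega|}\right]\;}
\label{Eq_main}
\end{equation}
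The integrand has only a logarithmic singularity at $\omega=0$ and decays exponentially at both ends. At zero density, Eq.~\eqref{Eq_main} gives the function that AMY determined numerically~\cite{AMY2},
\begin{equation}
C_{2\leftrightarrow2}(x)=\frac{2\,I(x,0)}{\pi^2\tanh(x/2)}-\frac12\ln\frac{2x}{m^2}.
\label{Eq_C}
\end{equation}

The failure of the cancellation in Appendix~B of Ref.~\cite{Duari} has a simple origin. The Fermi function of the outgoing quark is expanded there in a form that holds only when the energy of that quark is much larger than $T$. This energy is of order $T$, however large $E$ may be.

\section{Complete rate and its dependence on the chiral imbalance}
\label{Sec_total}

\subsection{Collinear emission}

The collinear rate is determined by the AMY equation~\cite{AMY1}. We use it in the form given in Eqs.~(3.1)--(3.4) of Ref.~\cite{NLO},
\begin{equation}
2\bm p_\perp=i\,\frac{p_\perp^2+m^2}{2\chi}\,\bm f+\mC\bm f,\qquad
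\mC\bm f=g^2C_F\int\frac{d^2q_\perp}{(2\pi)^2}\frac{m_D^2\,[\bm f(\bm p_\perp)-\bm f(\bm p_\perp+\bm q_\perp)]}{q_\perp^2(q_\perp^2+m_D^2)},
\label{Eq_AMY}
\end{equation}
where $\chi=y\omega/x$. The chemical potentials enter only through the distribution functions and the two masses~\cite{Gervais,MY2}, with $m_D^2=g^2[N_c/3+N_f/6+N_f(\nu_L^2+\nu_R^2)/4\pi^2]$. The scattering is independent of spin, and the two terms of the splitting factor $y^2+\omega^2$ belong to $h=+1$ and $h=-1$ respectively~\cite{AP,MY2}. In our normalization,
\begin{equation}
I^{\rm coll}=\frac1{x^2}\int_{-\infty}^\infty d\omega\,\Delta(\omega)\,y^2X(\chi),\qquad
X(\chi)=\frac{\pi^2}{g^2C_F\chi^2}\,{\rm Re}\int\frac{d^2p_\perp}{(2\pi)^2}\,2\bm p_\perp\!\cdot\bm f .
\label{Eq_coll}
\end{equation}
The complete leading order rate for each helicity is thus a single integral over $\omega$, in which only the AMY function $X$ is not explicit.

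In Appendix~\ref{App_C} we show that, with $r=m_D^2/m^2$,
\begin{equation}
0\le X_0-X(\chi)\le c(r)\,\frac{\chi^2}{Z^2},\qquad
X_0=\int_0^\infty d\theta\;\frac{r\coth(\theta/2)\,(\theta\coth\theta-1)}{r+4\sinh^2(\theta/2)},
\label{Eq_X}
\end{equation}
where $c(r)$ is finite. The constant $X_0$ is the single scattering value, first treated analytically in Ref.~\cite{AGZ}. Since $\Delta(\omega)=-\int_0^xdz\,n'(\omega+z)$, and the distribution $-n'$ has mean $\nu$ and variance $\pi^2/3$, it follows that
\begin{equation}
I^{\rm coll}\le\frac{X_0}{x}\left(\nu^2+\nu x+\frac{x^2+\pi^2}{3}\right).
\label{Eq_BH}
\end{equation}
If $x$ and $|\nu|$ are large and comparable, then $\chi/Z=O(1/|\nu|)$ on the support of $\Delta$. The two sides of Eq.~\eqref{Eq_BH} then differ only by $O(1/|\nu|)$.

\subsection{High energy photons}

Let $F_s=-\Li_s(-e^\nu)$ and $\sigma=\zeta_2+F_2$, so that $\sigma+\bar\sigma=Z$. For $x\to\infty$ at fixed $\nu$, Eq.~\eqref{Eq_main} has the asymptotic expansion (Appendix~\ref{App_B})
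\begin{equation}
I(x,\nu)\sim A_0+\frac{A_1}{x}-\sum_{j=1}^\infty\frac{j!}{x^{j+1}}\left[\sigma F_{j+1}+(-1)^j\bar\sigma\bar F_{j+1}\right],
\label{Eq_large}
\end{equation}
with
\begin{align}
A_0&=n(0)Z\ln\frac4{m^2}+\sigma\ln x-\zeta_2+\frac{\bar F_2}{2}-\int_0^\infty dw\,\Psi'(w)\ln w,\label{Eq_A0}\\
A_1&=\sigma F_1+\bar\sigma\bar F_1-F_3-\bar F_3-2\int_0^\infty dz\left[\ln^2(1+e^{\nu-z})+\ln^2(1+e^{-\nu-z})\right].\label{Eq_A1}
\end{align}
Here
\begin{equation}
\Psi=nG+(1-\bar n)\bar G,\qquad G(w)=\bar\sigma+B(w)+D(w).
\label{Eq_Psi}
\end{equation}
The coefficients of odd powers of $1/x$ are even in $\nu$ and contribute only to the total rate. Those of $1/x^2,1/x^4,\dots$ are odd in $\nu$ and contribute only to the helicity difference. At zero density, Eqs.~\eqref{Eq_C} and \eqref{Eq_large} give
\begin{equation}
C_{2\leftrightarrow2}\sim-\frac14-\frac{\gamma_E}2+\frac23\ln2+\frac{\zeta'(2)}{2\zeta(2)}
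+\left(\ln2-\frac{5\zeta(3)}{\pi^2}\right)\frac1x-\frac{3\zeta(3)}{2x^3}-\frac{45\zeta(5)}{2x^5}-\cdots .
\end{equation}
The constant is $-0.3615$, in agreement with Refs.~\cite{KLS,Baier,AMY2}. The coefficient of $1/x$ is $0.0842$, whereas the AMY fit contains the effective value $0.041$.

In the sum over helicities the products of thermal functions drop out, because $\Psi+\bar\Psi=G+\bar G$. A cancellation of this kind was noted in Ref.~\cite{BDRS}. The leading term becomes
\begin{equation}
A_0+\bar A_0=Z\left[\ln\frac{4x}{m^2}+\frac12-\gamma_E\right]-3\zeta_2+2\zeta'(2)+\partial_s\big(F_s+\bar F_s\big)\Big|_{s=2}.
\label{Eq_sum}
\end{equation}
For $\mu_5=0$ this reproduces Eq.~(24) of Ref.~\cite{Duari2}. It also explains why the Boltzmann approximation used there gives the correct leading term, although one incoming parton may have an energy of order $T$. The approximation fails for a single helicity. It leaves only the distribution of the outgoing parton, so that the coefficient of $\ln(1/\kappa^2)$ is $\zeta_2+F_2=\sigma$. The soft part requires $n(0)Z$.

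We can now derive the enhancement seen numerically in Ref.~\cite{Duari}. Set $\mu=0$ and $\nu=|\mu_5|/T>0$, so that the total $2\to2$ rate is proportional to $I+\bar I$. Differentiating Eq.~\eqref{Eq_A0}, with $m^2\propto Z$ and $\partial_\nu(G+\bar G)'=-(n-\bar n)$, gives
\begin{equation}
\frac{\partial}{\partial\nu}(A_0+\bar A_0)=\nu\left[\ln\frac{4x}{m^2}-\frac12\right]+\int_0^\infty dw\,[n(w)-\bar n(w)]\ln w .
\end{equation}
The function $n-\bar n=\sinh\nu/(\cosh w+\cosh\nu)$ lies between $0$ and $\nu/2$, and its integral is $\nu$. The last term is therefore at least $\frac\nu2\int_0^2dw\ln w=\nu(\ln2-1)$, and
\begin{equation}
\frac{\partial}{\partial\nu}(A_0+\bar A_0)\ge\nu\left[\ln\frac{8x}{m^2}-\frac32\right].
\end{equation}
The leading high energy term thus increases strictly with $|\mu_5|$ whenever $8x>e^{3/2}m^2$. This condition holds throughout its range of validity.

\subsection{Degenerate plasma}

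The enhancement does not persist when $|\mu_5|$ becomes comparable to $E$. Take $\mu=0$ and $g|\mu_5|\ll T\ll|\mu_5|$, with $\xi=E/|\mu_5|\ne1$ fixed. Let the upper sign refer to photons with the helicity of the majority quarks, and the lower sign to the opposite helicity. Eqs.~\eqref{Eq_main} and \eqref{Eq_BH} then give the complete leading order rate (Appendix~\ref{App_B})
\begin{equation}
2E\frac{dR}{d^3p}\bigg|_{\pm}=2\mN\mu_5^2\,n_B(x)\left[\phi_\pm(\xi)+\frac{T X_0}{|\mu_5|}\left(\frac1\xi\pm1+\frac\xi3\right)+O\!\left(\frac{T^2}{\mu_5^2}\ln\frac{|\mu_5|}{T}\right)\right].
\label{Eq_deg}
\end{equation}
Here $X_0$ is evaluated at $r=2N_f/C_F$, and
\begin{align}
\xi<1:\qquad&\phi_\pm=-\frac{\xi^2}{12}\mp\frac\xi2-\frac12\ln(1\mp\xi),\label{Eq_phi1}\\
\xi>1:\qquad&\phi_+=\frac12\ln\frac{4\pi(\xi-1)}{\alpha_SC_F}-\frac34+\frac1{6\xi},\qquad
\phi_-=\frac14+\frac1{6\xi}-\frac12\ln\left(1+\frac1\xi\right).\label{Eq_phi2}
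\end{align}
The collinear processes are suppressed by $T/|\mu_5|$. The logarithmic singularity of $\phi_+$ at $\xi=1$ is smoothed over $|E-|\mu_5||\sim T$, where Eq.~\eqref{Eq_main} must be used. Emission is exponentially rare in this regime, but the same bracket determines the net absorption rate, $(2\pi)^3n_B^{-1}\,dR/d^3p$, which is not suppressed.

For $E<|\mu_5|$ the logarithm of the coupling is absent. The conversion of a quark into a photon would require a soft state that is already occupied. To leading order in $T/|\mu_5|$, the total rate is
\begin{equation}
2E\frac{dR}{d^3p}=2\mN E^2n_B(x)\left[-\frac16-\frac{\ln(1-\xi^2)}{2\xi^2}\right]
=2\mN E^2n_B(x)\left[\frac13+\frac{\xi^2}4+\frac{\xi^4}6+\cdots\right].
\end{equation}
All coefficients of the series are positive. At fixed $E$ and $T$, the rate therefore \emph{decreases} as $|\mu_5|$ increases beyond $E$. This behaviour holds as long as the collinear term is small, which requires $T\mu_5^2\ll E^3$. In the same range the degree of circular polarization is
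\begin{equation}
\frac{\phi_+-\phi_-}{\phi_++\phi_-}=\frac{{\rm artanh}\,\xi-\xi}{-\frac12\ln(1-\xi^2)-\frac16\xi^2}.
\end{equation}
It does not depend on $\alpha_S$, $N_c$ or $N_f$. It equals $\xi+O(\xi^3)$ for small $\xi$ and tends to $1$ as $\xi\to1$.

\section{Summary \& outlook}
\label{Sec_summary}

We have reduced the leading order $2\to2$ photon rate of a QGP with arbitrary $\mu$ and $\mu_5$ to one integral over dilogarithms, for each helicity and for any $E/T$. The separation scale cancels analytically. The known high energy results are the helicity sum of the first term of an expansion that we have given to all orders. Chiral imbalance enhances this first term. In a degenerate plasma, where we have the complete leading order rate in closed form, the rate instead falls once $|\mu_5|$ exceeds $E$.

All results are of leading order in $g$. They do not include the $O(g)$ correction, computed at zero density in Ref.~\cite{NLO}, and they do not cover temperatures or photon energies as small as the thermal masses. Outside the degenerate regime, the collinear part still requires the solution of Eq.~\eqref{Eq_AMY}. Within these limits, Eq.~\eqref{Eq_main} can be used cell by cell in a hydrodynamic evolution with axial charge to obtain both the photon spectrum and its circular polarization.

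\appendix

\section{Evaluation of the phase-space integral}
\label{App_A}

With signed energies, the kinetic theory expression for the sum of the three processes is
\begin{equation}
2E\frac{dR_+^{\rm hard}}{d^3p}=\frac{T^2}{(2\pi)^8}\int d^4Q\,\delta\big((P+Q)^2\big)\int d^4P_2\,\delta(P_2^2)\,\delta\big((P_2+Q)^2\big)\;
{\rm sgn}(l)\,n(y)n_B(l)[1-n(y')]\sum|\mM_+|^2 .
\label{Eq_A_start}
\end{equation}
The delta functions fix the components of $\bm p$ and $\bm p_2$ along $\bm q$ to be $(t+2x\omega)/2q$ and $(t+2l\omega)/2q$. The two measures become
\begin{equation}
d^4Q\,\delta\big((P+Q)^2\big)\to\frac{\pi q}{x}\,d\omega\,dq,\qquad
d^4P_2\,\delta(P_2^2)\,\delta\big((P_2+Q)^2\big)\to\frac{\pi}{2q}\,dl\,\frac{d\varphi}{2\pi},
\end{equation}
where $\varphi$ is the azimuth of $\bm p_2$ about $\bm q$. Requiring that these components do not exceed $x$ and $|l|$ in magnitude gives
\begin{equation}
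(q^2-\omega^2)(a^2-q^2)\ge0,\qquad (q^2-\omega^2)(b^2-q^2)\ge0 .
\end{equation}
Note that $a^2-\omega^2=4xy$ and $b^2-\omega^2=4ly'$. For $y>0$ we therefore need $q>w$ and $ly'>0$. For $y<0$ we need $q<w$ and $ly'<0$, that is $0<l<w$. These are exactly the three physical channels, with the limits on $q$ stated below Eq.~\eqref{Eq_hard}.

The azimuthal average of the scalar product is
\begin{equation}
\langle2P\cdot P_2\rangle=2xl-\frac{(t+2x\omega)(t+2l\omega)}{2q^2}=-t\,\frac{ab-q^2}{2q^2}.
\end{equation}
Since $s=2P\cdot P_2-t$, we have $\langle-s/t\rangle=(ab+q^2)/2q^2$. Inserting Eqs.~\eqref{Eq_amp} and \eqref{Eq_stat} in Eq.~\eqref{Eq_A_start} gives Eq.~\eqref{Eq_hard}, with the normalization of Eq.~\eqref{Eq_rate}.

Let $K$ be the integral over $q$ in Eq.~\eqref{Eq_hard} at $\kappa=0$. The primitive $(q-ab/q)/4$ takes the values
\begin{equation}
-\frac{2xl+\omega(x+l)}{2w},\qquad {\rm sgn}(a)\,\frac{x-l}2,\qquad {\rm sgn}(b)\,\frac{l-x}2
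\end{equation}
at $q=w$, $|a|$ and $|b|$ respectively. This gives
\begin{equation}
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\text{range of }\omega&\text{range of }l&\text{initial state}&K\\[2pt]\hline\\[-9pt]
\omega>0&l>0&qg&xl/w+\min(x,l)\\
\omega>0&l<-w&q\bar q&xy'/w\\
-x<\omega<0&l>w&qg&yy'/w+\min(y,y')\\
-x<\omega<0&l<0&q\bar q&yl/w\\
\omega<-x&0<l<w&\bar qg&\min(x,l)-xl/w
\end{array}
\end{equation}
It remains to compute $J=\int dl\,SK$. We use Eq.~\eqref{Eq_DB} together with
\begin{equation}
\int_0^\infty dj\,\min(j,z')\,n(z+j)=D(z)-D(z+z')
\end{equation}
and the corresponding identity for $n_B$ and $B$. In the annihilation channel, $S=-[n_B(|l|)+\bar n(|y'|)]$. The first four rows give, in order,
\begin{align}
&\frac xw[\zeta_2+D(w)]+\zeta_2-B(x)+D(w)-D(y), &&\frac xw[B(w)+\bar D(0)],\nn\\
&\frac yw[B(w)+D(0)]+B(w)-B(x)+D(0)-D(y), &&\frac yw[\zeta_2+\bar D(w)].
\end{align}
Adding them in pairs yields the first two cases of Eq.~\eqref{Eq_J}.

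In the last row, $K$ is the Green function of $-d^2/dl^2$ on $[0,w]$ with source at $l=x$. Moreover, $S=\Phi''$ with $\Phi(l)=B(l)+D(l-w)$. Two partial integrations give
\begin{equation}
J=\Big(1-\frac xw\Big)\Phi(0)+\frac xw\,\Phi(w)-\Phi(x).
\end{equation}
The boundary term $K\Phi'$ vanishes at $l=0$, because $\Phi'$ diverges only logarithmically there. This is the third case of Eq.~\eqref{Eq_J}.

\section{Limiting forms of the rate}
\label{App_B}

It is convenient to write Eq.~\eqref{Eq_main} as
\begin{equation}
I=\lim_{\delta\to0}\left[\frac1x\int_{w>\delta}d\omega\,\Delta J+\Delta(0)Z\ln\frac{4\delta^2}{m^2}\right].
\label{Eq_fp}
\end{equation}

\subsection{Large photon energy}

We drop terms that are exponentially small in $x$. In the interval $-x<\omega<0$, where $w+y=x$, these include all products of a function decaying exponentially in $w$ with one decaying exponentially in $y$. The three ranges of $\omega$ then give
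\begin{align}
\omega>0:\quad&\Delta J=n(w)\Big[\frac xwG(w)+\zeta_2+D(w)\Big],\label{Eq_B1}\\
-x<\omega<0:\quad&\Delta J=[1-\bar n(w)]\Big[\frac xw\bar G(w)-\zeta_2-\bar D(w)\Big]-n(y)\Big[F_2+\frac{\sigma y}{x-y}\Big]-[1-n(y)]D(y),\label{Eq_B2}\\
\omega=-x-j:\quad&\Delta J=\bar n(j)\Big[\frac{xj}2+\bar D(j)-\bar F_2+\frac{\bar\sigma j}{x+j}\Big].\label{Eq_B3}
\end{align}
In the last line Eq.~\eqref{Eq_inv} was applied to $D(-w)$ and $D(-j)$. The terms of Eq.~\eqref{Eq_B2} that decay in $y$ may be restricted to $y<x/2$.

The terms containing $x/w$ combine into $x\int_\delta^xdw\,\Psi/w$. Since $\Psi(0)=2n(0)Z$ and $\Psi(\infty)=\sigma$, a partial integration gives
\begin{equation}
\int_\delta^x\frac{dw}{w}\Psi=\sigma\ln x-2n(0)Z\ln\delta-\int_0^\infty dw\,\Psi'\ln w+o(1).
\end{equation}
The other contributions of order $x$ are $-\zeta_2x$ from Eq.~\eqref{Eq_B2} and $x\bar F_2/2$ from Eq.~\eqref{Eq_B3}. Inserting these in Eq.~\eqref{Eq_fp} gives Eq.~\eqref{Eq_A0}.

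The contributions of order $x^0$ are
\begin{equation}
A_1=(\zeta_2-F_2)F_1+(\zeta_2-\bar F_2)\bar F_1-F_3-\bar F_3+2\int_0^\infty dz\,(nD+\bar n\bar D).
\end{equation}
With $\int_0^\infty nD=F_1F_2-\int_0^\infty D'^2$ and $D'=-\ln(1+e^{\nu-z})$, this is Eq.~\eqref{Eq_A1}. For $\nu=0$ one has $\int_0^\infty D'^2=\zeta(3)/4$.

The two remaining terms are
\begin{equation}
-\sigma\int_0^{x/2}dy\,\frac{y\,n(y)}{x-y}+\bar\sigma\int_0^\infty dj\,\frac{j\,\bar n(j)}{x+j}.
\end{equation}
Expanding the denominators to any finite order, and using $\int_0^\infty dz\,z^jn(z)=j!F_{j+1}$, gives the series in Eq.~\eqref{Eq_large}. The remainder is of the order of the first omitted power of $1/x$.

Finally, Eq.~\eqref{Eq_sum} follows from $\Psi+\bar\Psi=Z+2B+D+\bar D$ on differentiating
\begin{equation}
-\int_0^\infty dw\,w^{s-2}\,(2B+D+\bar D)'=\Gamma(s-1)\left[2\zeta(s)+F_s+\bar F_s\right]
\end{equation}
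at $s=2$.

\subsection{Degenerate limit}

Let $\nu>0$ be large and $x=\xi\nu$. Uniformly in their arguments, $D(z)=\frac12(\nu-z)^2\Theta(\nu-z)+O(1)$ and $B=O(1)$. After integration against $1/w$, these errors and the difference $Z-\nu^2/2$ change $I$ by $O(\ln\nu)$. We also replace $\Delta$ by the characteristic function of $\nu-x<\omega<\nu$. The error in this step is exponentially localized at the two edges and is odd about each of them. For $\xi\neq1$ the edges are far from $\omega=0$, and the limiting form of $J/x$ has a continuous first derivative and a bounded second derivative there. This replacement therefore changes $I$ by $O(1)$.

Inside the window $y>\nu$, so that $D(y)$ drops out. Eq.~\eqref{Eq_J} becomes $J=y(\nu-\omega)^2/2\omega$ for $\omega>0$ and $J=x\nu^2/2w$ for $\omega<0$. Up to $O(\ln\nu)$,
\begin{align}
\xi<1:\quad I(x,\nu)&=\int_{\nu-x}^\nu d\omega\,\frac{(x+\omega)(\nu-\omega)^2}{2x\omega},\\
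\xi>1:\quad I(x,\nu)&=\lim_{\delta\to0}\left[\int_\delta^\nu d\omega\,\frac{(x+\omega)(\nu-\omega)^2}{2x\omega}+\frac{\nu^2}2\ln\frac{x-\nu}{\delta}+\frac{\nu^2}2\ln\frac{4\delta^2}{m^2}\right].
\end{align}
For chemical potential $-\nu$ the window is $\nu<w<\nu+x$, with $\omega<0$. Only the third case of Eq.~\eqref{Eq_J} survives, and
\begin{equation}
I(x,-\nu)=\int_{\max(x,\nu)}^{x+\nu}dw\,\frac{(w-x)(w-\nu)^2}{2xw}.
\end{equation}
These elementary integrals, with $\nu^2/m^2\to\pi/\alpha_SC_F$, give $I(x,\pm\nu)=\nu^2\phi_\pm+O(\ln\nu)$ with $\phi_\pm$ as in Eqs.~\eqref{Eq_phi1} and \eqref{Eq_phi2}. Adding Eq.~\eqref{Eq_BH}, which holds as an equality up to $O(1/\nu)$, we obtain Eq.~\eqref{Eq_deg}. As a check, the expansion of Eq.~\eqref{Eq_phi2} in $1/\xi$ agrees term by term with the power corrections in Eq.~\eqref{Eq_large} at large $|\nu|$.

\section{Single scattering bound on the collinear rate}
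\label{App_C}

We use the inner product $\int d^2p_\perp/(2\pi)^2$. In impact parameter space $\mC$ multiplies by
\begin{equation}
V(b_\perp)=\frac{g^2C_F}{2\pi}\left[K_0(m_Db_\perp)+\ln\frac{m_Db_\perp}{2}+\gamma_E\right]\ge0,
\end{equation}
so it is a non-negative operator. Define $H=p_\perp^2+m^2$, $\bm u=2\bm p_\perp/H$ and $\bm f=-2i\chi\bm\psi$. Eq.~\eqref{Eq_AMY} becomes $H\bm\psi=H\bm u+2i\chi\,\mC\bm\psi$. Because $\bm u\cdot H\bm u$ is real,
\begin{equation}
{\rm Re}\,\langle2\bm p_\perp|\bm f\rangle=4\chi^2\,{\rm Re}\,\langle\bm u|\mC\bm\psi\rangle .
\end{equation}
Now let $\bm u_1=\mC^{1/2}\bm u$ and $\mA=\mC^{1/2}H^{-1}\mC^{1/2}\ge0$. Then $\mC^{1/2}\bm\psi=(1-2i\chi\mA)^{-1}\bm u_1$, and
\begin{equation}
X(\chi)=\frac{4\pi^2}{g^2C_F}\,\big\langle\bm u_1\big|(1+4\chi^2\mA^2)^{-1}\big|\bm u_1\big\rangle .
\end{equation}
It follows that
\begin{equation}
0\le X(0)-X(\chi)\le\frac{16\pi^2\chi^2}{g^2C_F}\,\|\mA\bm u_1\|^2 .
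\end{equation}
The norm is finite. Indeed, in impact parameter space $|\bm u|\propto K_1(mb_\perp)$, while $V$ vanishes as $b_\perp^2\ln b_\perp$ at the origin and grows as $\ln b_\perp$ at infinity. Thus $\mC\bm u$ and $H^{-1}\mC\bm u$ are bounded and decay exponentially. Rescaling all momenta by $m$ shows that $\mA$ is $g^2C_F/m^2=2\pi^2/Z$ times an operator that depends only on $r$. This proves the inequality in Eq.~\eqref{Eq_X}.

To evaluate $X(0)=4\pi^2\langle\bm u|\mC\bm u\rangle/g^2C_F$ we symmetrize the collision integral. A Feynman parameter gives
\begin{equation}
\int\frac{d^2p_\perp}{(2\pi)^2}\,|\bm u(\bm p_\perp)-\bm u(\bm p_\perp+\bm q_\perp)|^2=\frac2\pi\,(\theta\coth\theta-1),\qquad q_\perp=2m\sinh\frac\theta2 .
\end{equation}
With $dq_\perp^2/q_\perp^2=\coth(\theta/2)\,d\theta$, this yields the expression for $X_0$ in Eq.~\eqref{Eq_X}.

\end{document}
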